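\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\MZ{{\mathbb Z}}
\def\MN{{\mathbb N}}
\def\MR{{\mathbb R}}
\def\CA{{\mathcal A}}
\def\CM{{\mathcal M}}
\def\bu{{\mathbf u}}
\def\be{{\mathbf e}}
\def\BGLP{{\rm BGLP}}
\def\Comp{{\rm Comp}}
\def\Path{{\rm Path}}
\def\Win{{\rm Win}}

\title{A Polycyclic Metabelian Group\\ with Universal Geodesic Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which computational complexities occur for the Geodesic Problem in finitely generated metabelian groups: they are exactly those that occur in arbitrary finitely generated groups with polynomial time Word Problem. Moreover, all of them occur in one explicit polycyclic metabelian group $G$, as its finite generating set varies. Depending on the generators, deciding whether an element of $G$ has length at most $k$ can be in P, NP-complete, equivalent to Graph Isomorphism, or equivalent to integer factoring. If ${\rm P}\ne{\rm NP}$, then infinitely many intermediate degrees occur, and no algorithm recognizes the generating sets for which the problem is in P. Thus the classification of metabelian groups by the hardness of their geodesic problems, proposed by Myasnikov, Roman'kov, Ushakov and Vershik, depends on the generators, has no P versus NP-complete dichotomy, and is not effective, unless ${\rm P}={\rm NP}$.
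\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the complexity of finding shortest words in metabelian groups. Let $\lambda=(3+\sqrt5)/2$, and let $\Lambda=\MZ[\lambda]\rtimes\MZ$, where the generator of $\MZ$ acts as multiplication by $\lambda$. This is a lattice in the Lie group Sol. The group
$$G=\Lambda\times\Lambda\times(\MZ\wr\MZ_6)\ \cong\ \MZ^{10}\rtimes(\MZ^2\times\MZ_6)$$
is polycyclic and metabelian. We prove that it is universal for geodesic problems. Namely, \emph{if $\Gamma$ is any group with polynomial time Word Problem and $Z$ is any finite generating set of $\Gamma$, then $G$ has a finite generating set $X$ such that computing geodesics in $(G,X)$ is polynomial time equivalent to computing geodesics in $(\Gamma,Z)$.} More generally, the completion problem of any language in P is equivalent to a geodesic problem in $G$ (Theorem \ref{th:main}).

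Let $\Gamma$ be a group with a finite generating set $X$. We write $l_X(g)$ for the least length of a word in $X^{\pm1}$ that represents $g$. Following \cite{MRUV}, we consider three problems, in each of which $g$ is given by a word.

\medskip\noindent{\bf The Geodesic Problem (GP):} Find a word of length $l_X(g)$ representing $g$.

\medskip\noindent{\bf The Geodesic Length Problem (GLP):} Compute $l_X(g)$.

\medskip\noindent{\bf The Bounded Geodesic Length Problem (BGLP):} Given also $k\in\MN$, decide whether $l_X(g)\le k$.

\medskip
Elder and Rechnitzer \cite{ER} showed that the three problems are polynomial time Turing equivalent. In a finitely generated metabelian group the Word Problem (WP) is in P, so BGLP is in NP. Both extremes are known to occur. BGLP is in P for virtually nilpotent groups (see \cite{MRUV}) and for the groups $BS(1,n)$ with the standard generators \cite{Elder}. It is NP-complete for $\MZ_2\wr\MZ^2$ by the work of Parry \cite{Parry}, and for non-abelian free metabelian groups by the main theorem of Myasnikov, Roman'kov, Ushakov and Vershik \cite{MRUV}.

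These authors asked for a description of the finitely generated metabelian groups with GP in P, and of those with NP-complete BGLP. In particular, they asked whether the polycyclic ones always have GP in P \cite[Problems 5.1 and 5.2]{MRUV}. Kharlampovich and Mohajeri Moghaddam \cite{KM} settled the case of wreath products $A\wr B$ of non-trivial finitely generated abelian groups with the standard generators. There the answer is a dichotomy: BGLP is NP-complete if $B$ contains $\MZ^2$, and is in P otherwise.

Our theorem shows that the general picture is different. In Section \ref{se:applications} we derive the following consequences.
\begin{itemize}
\item BGLP in $G$ is in P for one generating set and NP-complete for another.
\item For suitable generating sets, GP in $G$ is equivalent to Graph Isomorphism, or to factoring integers.
\item If ${\rm P}\ne{\rm NP}$, then $G$ has infinitely many pairwise inequivalent geodesic problems which are neither in P nor NP-hard.
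\item If ${\rm P}\ne{\rm NP}$, then the generating sets of $G$ with GP in P do not form a recursively enumerable set, and neither do those with NP-complete BGLP.
\end{itemize}
So, unless ${\rm P}={\rm NP}$, neither classification problem has an effective solution for metabelian groups with specified generators. We also prove a criterion which depends on the group alone. If ${\rm P}\ne{\rm NP}$, then a finitely generated solvable group $H$ is virtually nilpotent if and only if $H\times H\times(\MZ\wr\MZ_6)$ has GP in P for every finite generating set (Theorem \ref{th:solvable}).

Several ingredients of the proof are borrowed. The encoding of the paths of a finite graph in $\MZ\wr\MZ_n$ is due to Shafrir \cite{Shafrir}, who applied it to submonoid membership. Cannon's example (see \cite{NS}) had shown earlier that geodesics in $\MZ\wr\MZ_2$ are sensitive to the choice of generators. We use the tableau of a Turing machine as in Cook's theorem \cite{Cook}, and we check a computation with two stacks that are filled once and emptied once, as Baker and Book did \cite{BB}. Elements of Sol lattices are described by Laurent polynomials as in \cite{Putman}. Exponential distortion was used to store digits by Nikolaev and Ushakov \cite{NU} in their work on the subset sum problem in polycyclic groups.

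Such encodings give lower bounds. The main work here is the matching upper bound, which must cover \emph{all} elements of $G$. Most of them do not encode a correct computation, and computations with prescribed errors can be hard to reconstruct even when the correct ones are trivial. We deal with this by adding generators which cannot help on a correct instance, but which make the problem easy as soon as a relevant error is present. This is done twice: in Section \ref{subsec:path} for words which do not follow a given graph, and in Section \ref{subsec:graph} for words which misread the stacks.

\section{Preliminaries}

\subsection{Reductions and the Completion Problem}

For decision problems $A$ and $B$ we write $A\preceq B$ if there is a polynomial time algorithm which, on each instance of $A$, either gives the correct answer or outputs one instance of $B$ with the same answer. If $B$ has both positive and negative instances, this is the usual many-one (Karp) reducibility. We write $A\equiv B$ if $A\preceq B$ and $B\preceq A$. The classes of $\equiv$ are called \emph{degrees}. Turing reductions are always polynomial time, and are named explicitly when used.

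Let $K$ be a language over a finite non-empty alphabet $\Omega$.

\medskip\noindent{\bf The Completion Problem $\Comp(K)$:} Given $u\in\Omega^*$ and $m\ge0$ in unary, decide whether $uy\in K$ for some $y\in\Omega^m$.

\medskip
If $K$ is in P, then $\Comp(K)$ is in NP.

\begin{lemma}\label{le:comp}
Let $\Gamma$ be a group with a finite generating set $Z$ and with WP in {\rm P}. Then $\BGLP(\Gamma,Z)\equiv\Comp(K)$ for some language $K$ in {\rm P}.
\end{lemma}

\begin{proof}
Add to $Z^{\pm1}$ a letter for the identity, and let $K$ consist of the words that represent $1$. A word $u$ can be completed by $m$ letters if and only if $l_Z(u)\le m$. In an instance $(w,k)$ of BGLP one may replace $k$ by $\min(k,|w|)$, so writing $k$ in unary is harmless.
\end{proof}

\subsection{The group $\Lambda$}

The elements of $\Lambda$ are the pairs $(\alpha,k)\in\MZ[\lambda]\times\MZ$, with the product
$$(\alpha,k)(\beta,l)=(\alpha+\lambda^k\beta,\,k+l).$$
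Put $[\alpha]=(\alpha,0)$ and $t=(0,1)$, so that $t[\alpha]t^{-1}=[\lambda\alpha]$. The elements $[1]$ and $t$ generate $\Lambda$. A bar denotes the conjugation of $\MZ[\lambda]$, so $\bar\lambda=\lambda^{-1}$.

A word of length $n$ represents a pair $(\alpha,k)$ in which the coordinates of $\alpha$ in the basis $1,\lambda$ have $O(n)$ bits. This pair can be computed in polynomial time. Arithmetic and comparisons in $\MZ[\lambda]\subset\MR$ can be performed exactly in polynomial time.

\begin{lemma}\label{le:digits}
Fix $s\ge1$ and a power $\mu$ of $\lambda$ with $\mu>4s+1$. An element $\alpha\in\MZ[\lambda]$ has at most one expansion $\alpha=\sum_{i=0}^{M}d_i\mu^i$ with integers $|d_i|\le2s$. Given $\alpha$, and $M$ in unary, one can find this expansion, or see that there is none, in polynomial time.
\end{lemma}

\begin{proof}
In such an expansion $|\alpha\mu^{-M}-d_M|\le 2s/(\mu-1)<1/2$. So $d_M$ is the integer nearest to $\alpha\mu^{-M}$. Subtract $d_M\mu^M$ and repeat.
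\end{proof}

\begin{lemma}\label{le:sol}
The geodesic length in $\Lambda$ relative to $\{[1],t\}$ is computable in polynomial time.
\end{lemma}

\begin{proof}
Let $(\alpha,k)$ be given by a word of length $n$. Consider any word for this element. The $t$-exponent sums of its prefixes fill an interval of integers $i\le l\le j$ containing $0$ and $k$. Let $d_l$ be the exponent sum of the letters $[1]^{\pm1}$ that follow a prefix with $t$-exponent sum $l$. Then $\alpha=\sum_{l=i}^j d_l\lambda^l$, and the length of the word is at least
$$2(j-i)-|k|+\sum_{l=i}^j|d_l|.$$
Conversely, any such interval and any such expansion of $\alpha$ give a word of exactly this length. There are $O(n^2)$ intervals inside $[-n,n]$. So it is enough to fix one of them and to minimize $\sum|d_l|$ over the expansions with $\sum|d_l|\le n$.

Put $\beta_l=\sum_{m<l}d_m\lambda^{m-l}$ for $i\le l\le j+1$. Then
$$\beta_i=0,\qquad \beta_{l+1}=\lambda^{-1}(\beta_l+d_l),\qquad \beta_{j+1}=\lambda^{-j-1}\alpha,$$
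and any sequence satisfying these relations gives an expansion of $\alpha$. We have $|\beta_l|\le n$. Conjugating the equality $\lambda^{-l}\alpha-\beta_l=\sum_{m\ge l}d_m\lambda^{m-l}$, we also get $|\lambda^l\bar\alpha-\bar\beta_l|\le n$. The pairs $(\beta,\bar\beta)$ form a lattice in $\MR^2$, so these two inequalities leave $O(n^2)$ values of $\beta_l$ for each $l$. The minimum is therefore found by a shortest path computation in a layered graph of polynomial size, in which a step with digit $d$, $|d|\le n$, costs $|d|$.
\end{proof}

\subsection{The group $\MZ\wr\MZ_6$}

Put $V=\MZ\wr\MZ_6$. Let $\be_j$, $j\in\MZ_6$, be the standard basis of $\MZ^6$, and let $\gamma\in\MZ_6$ act by $\gamma\cdot\be_j=\be_{j+\gamma}$. The elements of $V$ are the pairs $(\bu,\gamma)$, with the product
$$(\bu,\gamma)(\bu',\gamma')=(\bu+\gamma\cdot\bu',\,\gamma+\gamma').$$
We write $\|\bu\|$ for the $\ell^1$-norm, and call the vectors $\pm2\be_j$ \emph{extreme}. For $p,q\in\MZ_6$ and $n\ge1$ put
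$$\xi_n(p,q)=(2n\,\be_{-p},\ q-p).$$
Then $\xi_n(p,q)\,\xi_m(q,r)=\xi_{n+m}(p,r)$.

Let $Y\subset V$ consist of
\begin{itemize}
\item all $(\bu,\gamma)$ such that $\|\bu\|\le2$ and $\bu$ is not extreme;
\item the elements $\xi_1(0,q)^{\pm1}$, $q\in\MZ_6$.
\end{itemize}
This is a finite symmetric generating set containing $1$. As usual, $Y^n$ denotes the set of products of $n$ elements of $Y$.

\begin{lemma}\label{le:V}
Let $n\ge1$, and let $\xi=(\bu,\gamma)$ with $\|\bu\|\le2n$. If neither $\xi$ nor $\xi^{-1}$ has the form $\xi_n(p,q)$ with $p\ne0$, then $\xi\in Y^n$.
\end{lemma}

\begin{proof}
If $\bu=\pm2n\be_j$ for some $j$, then $\xi$ or $\xi^{-1}$ equals some $\xi_n(p,q)$. By assumption $p=0$, and $\xi_n(0,q)=\xi_1(0,0)^{n-1}\xi_1(0,q)\in Y^n$.

Otherwise, write $\bu$ as a sum of $2n$ terms of the form $0$ or $\pm\be_j$. They are not all equal to the same non-zero vector. Grouping them in pairs, we can get $\bu=\bu_1+\dots+\bu_n$, where $\|\bu_i\|\le2$ and at least one $\bu_i$ is not extreme. Order the summands so that $\bu_1,\dots,\bu_a$ have the form $-2\be_j$, the vectors $\bu_{a+1},\dots,\bu_b$ are not extreme, and $\bu_{b+1},\dots,\bu_n$ have the form $2\be_j$. Here $0\le a<b\le n$.

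For any $\gamma_0=0,\gamma_1,\dots,\gamma_n=\gamma$ in $\MZ_6$ we have $\xi=\eta_1\cdots\eta_n$, where
$$\eta_i=\bigl((-\gamma_{i-1})\cdot\bu_i,\ \gamma_i-\gamma_{i-1}\bigr),\qquad
\eta_i^{-1}=\bigl((-\gamma_i)\cdot(-\bu_i),\ \gamma_{i-1}-\gamma_i\bigr).$$
If $\bu_i$ is not extreme, then $\eta_i\in Y$. If $\bu_i=-2\be_j$, then $\eta_i\in Y$ provided $\gamma_i=j$. If $\bu_i=2\be_j$, then $\eta_i\in Y$ provided $\gamma_{i-1}=j$. These conditions prescribe $\gamma_1,\dots,\gamma_a$ and $\gamma_b,\dots,\gamma_{n-1}$. Since $a<b$, they can all be met.
\end{proof}

\section{Geodesics in the group $G$}

\subsection{The Main Theorem}

\begin{theorem}\label{th:main} {\bf (Main Theorem)}
Let $G=\Lambda\times\Lambda\times V$. For every language $K$ in {\rm P} there is a finite generating set $X$ of $G$ such that
$$\BGLP(G,X)\equiv\Comp(K).$$
The set $X$ can be computed from a Turing machine for $K$ and a polynomial bound on its running time.
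\end{theorem}

\begin{proof}
In Section \ref{subsec:window} we attach to $K$ a problem $\Win(K)$, and in Section \ref{subsec:graph} a graph $\CA$ on five vertices with labels in $H=\Lambda\times\Lambda$. Let $T_0$ be the ball of radius $\rho\ge1$ in $\Lambda$ relative to $\{[1],t\}$, where $\rho$ is so large that $T=T_0\times T_0$ contains all the labels. Then
$$l_T(h_1,h_2)=\max_{i=1,2}\,\bigl\lceil l_{\{[1],t\}}(h_i)/\rho\bigr\rceil,$$
which is computable in polynomial time by Lemma \ref{le:sol}. Define $X$ by formula (\ref{eq:X}) below. Propositions \ref{pr:path}, \ref{pr:graph} and \ref{pr:window} give, in this order,
$$\BGLP(G,X)\equiv\Path(\CA)\equiv\Win(K)\equiv\Comp(K).$$
All the constructions are effective.
\end{proof}

Together with Lemma \ref{le:comp}, this describes all possible complexities.

\begin{corollary}\label{co:universal}
The following four families of problems have the same set of degrees:
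\begin{enumerate}
\item BGLP in $G$, relative to all finite generating sets;
\item BGLP in all finitely generated metabelian groups;
\item BGLP in all finitely generated groups with WP in {\rm P};
\item the problems $\Comp(K)$ with $K$ in {\rm P}.
\end{enumerate}
\end{corollary}

\subsection{Reduction to the Path Problem}\label{subsec:path}

Let $H$ be a finitely generated group. Let $\CA$ be a finite directed graph with vertices $1,\dots,5$ whose edges are labeled by elements of $H$. Loops and multiple edges are allowed. The \emph{value} of a directed path is the product of its labels.

\medskip\noindent{\bf The Path Problem $\Path(\CA)$:} Given vertices $p,q$, a number $n\ge1$ in unary, and a word representing $h\in H$, decide whether some path of length $n$ from $p$ to $q$ has value $h$.

\medskip
We view the vertices as the non-zero elements of $\MZ_6$. Let $T$ be a finite symmetric generating set of $H$ containing $1$ and all the labels. Put
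\begin{equation}\label{eq:X}
X=(T\times Y)\ \cup\ \bigl\{(g,\xi_1(p,q))^{\pm1}\ \big|\ p\xrightarrow{\,g\,}q\ \text{is an edge of }\CA\bigr\}.
\end{equation}
This is a finite symmetric generating set of $H\times V$. It contains $1$, so $X^n$ is the ball of radius $n$.

\begin{proposition}\label{pr:path}
We have $\Path(\CA)\preceq\BGLP(H\times V,X)$. If $l_T$ is computable in polynomial time, then $\Path(\CA)\equiv\BGLP(H\times V,X)$.
\end{proposition}

\begin{proof}
Let $n\ge1$, $h\in H$ and $\xi=(\bu,\gamma)\in V$. We determine when $(h,\xi)\in X^n$.

Case 1). Neither $\xi$ nor $\xi^{-1}$ has the form $\xi_n(p,q)$ with $p\ne0$. Then $(h,\xi)\in X^n$ if and only if $l_T(h)\le n$ and $\|\bu\|\le2n$. These conditions are clearly necessary. By Lemma \ref{le:V} they imply $(h,\xi)\in T^n\times Y^n\subseteq X^n$.

Case 2). $\xi=\xi_n(p,q)$ with $p\ne0$. We claim that $(h,\xi)\in X^n$ if and only if $q\neq0$ and some path of length $n$ from $p$ to $q$ has value $h$. Such a path obviously gives a factorization.

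Conversely, let $(h,\xi)$ be a product of $n$ elements of $X$, and let $\gamma_i$ be the $\MZ_6$-coordinate of the product of the first $i$ factors. The factors contribute $n$ vectors of norm at most $2$ to the sum $\bu=2n\be_{-p}$. Hence each contributes $2\be_{-p}$. So the $V$-coordinate of the $i$-th factor is
$$(2\be_{-p-\gamma_{i-1}},\ \gamma_i-\gamma_{i-1})=\xi_1(p_{i-1},p_i),\qquad\text{where } p_i=p+\gamma_i.$$
If $p_{i-1}\ne0$, then an element of $X$ with this $V$-coordinate comes from an edge $p_{i-1}\to p_i$, and in particular $p_i\ne0$. Since $p_0=p\ne0$ and $p_n=q$, the claim follows by induction.

Case 3). $\xi^{-1}=\xi_n(p,q)$ with $p\ne0$. Apply Case 2 to $(h^{-1},\xi^{-1})$.

The element $\xi_n(p,q)$ is easily written as a word of length $O(n)$, so Case 2 reduces $\Path(\CA)$ to BGLP. If $l_T$ is computable in polynomial time, the three cases give the opposite reduction. Here we may assume that $n$ is at most the length of the input word, and for $n=0$ we only have to check that $l_T(h)=0$ and $\xi=1$.
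\end{proof}

\begin{remark}
By Case 1, the length $l_X(h,\xi)$ equals $\ell$ or $\ell+1$, where $\ell=\max(l_T(h),\lceil\|\bu\|/2\rceil)$. So for the generating sets of the Main Theorem the geodesic length can be computed in polynomial time with an additive error of at most one.
\end{remark}

\subsection{The Window Problem}\label{subsec:window}

Fix a language $K\subseteq\Omega^*$ in P. We restate $\Comp(K)$ as a question about a sequence that satisfies a local recurrence.

Put $\Sigma_0=\Omega\sqcup\{\Box\}$, and write $w^{\rm rev}$ for the word $w$ read backwards. Choose a strictly increasing polynomial $\pi$, with non-negative integer coefficients, such that $\pi(n)>n$ and $\pi$ bounds the running time of a machine for $K$. The padded language
$$K'=\{w^{\rm rev}\,\Box^{\,\pi(|w|)-|w|}\mid w\in K\}$$
is decidable simultaneously in polynomial time and linear space. Hence there is a deterministic one-tape machine $\CM$ which behaves as follows on every input $v\in\Sigma_0^N$, $N\ge1$. It uses only the $N$ input cells, of which the first and the last are flagged. Its tape has an upper track, initially containing $v$, and a lower track, initially blank.
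\begin{itemize}
\item[\bf(M1)] For the first $\nu(N)$ steps the upper track is not changed. After these steps the lower track is blank, the head is on the first cell, and the state is \emph{yes} if $v\in K'$ and \emph{no} otherwise. The number $\nu(N)$ depends only on $N$ and is polynomially bounded.
\item[\bf(M2)] In the state \emph{yes}, if the upper letter under the head is in $\Omega$, the machine replaces it by a new symbol $*$ and moves right, keeping its state. In all other situations in the states \emph{yes} and \emph{no}, a step changes nothing.
\end{itemize}
The running time in (M1) is made independent of $v$ in the standard way. The head sweeps the whole tape back and forth. Each sweep advances a counter and simulates one step of a linear space machine for $K'$, if that machine has not yet stopped. When the counter reaches a fixed polynomial in $N$, a last sweep clears the lower track. One computes $\nu(N)$ by running $\CM$ on any input of length $N$.

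Let \emph{row} $0$ be the word $v$. For $i\ge1$ let row $i$ be the configuration of $\CM$ after $i-1$ steps. It is a word of length $N$ over an alphabet $\Sigma_1$, whose letters record the two tracks of a cell, its flags, and the state if the head is there. Put $\Sigma=\Sigma_0\sqcup\Sigma_1\sqcup\{\diamond\}$. Place the separator $\diamond$ in column $0$ of each row, and concatenate the rows into a sequence $z_0z_1z_2\ldots$\,. Thus $z_{i(N+1)+c}$ is the letter in row $i$ and column $c$. Put also $z_{-1}=\diamond$.

Each letter of the next row is determined by the letter above it and the two neighbors of that letter. This also holds for the passage from row $0$ to row $1$, since the end cells are recognized by an adjacent separator. So there is a function $f:\Sigma^3\to\Sigma$, independent of $v$ and $N$, such that
\begin{equation}\label{eq:recurrence}
z_{-1}=z_0=\diamond,\qquad z_1\ldots z_N=v,\qquad z_{N+i}=f(z_{i-2},z_{i-1},z_i)\quad(i\ge1).
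\end{equation}
For $j\ge1$ we call $\omega_j(v)=z_{j-1}z_j\ldots z_{j+N}$ the $j$-th \emph{window} of $v$.

\medskip\noindent{\bf The Window Problem $\Win(K)$:} Given $j\ge1$ in unary and $\omega\in\Sigma^{N+2}$, $N\ge1$, decide whether $\omega=\omega_j(v)$ for some $v\in\Sigma_0^N$.

\begin{proposition}\label{pr:window}
$\Win(K)\equiv\Comp(K)$.
\end{proposition}

\begin{proof}
Put $i_0=\nu(N)+1$. Suppose that $v\in K'$, $N=\pi(n)$ and $i\ge i_0$. By (M1) and (M2), row $i$ has the following description:
\begin{itemize}
\item[$(\dagger)$] the upper track is $v$ with its first $m_i=\min(i-i_0,n)$ letters replaced by $*$, the lower track is blank, and the head is on the cell $m_i+1$ in the state \emph{yes}.
\end{itemize}

Let $(u,m)$ be an instance of $\Comp(K)$. Put $n=|u|+m$, $N=\pi(n)$ and $j=(i_0+m)(N+1)+1$. The $j$-th window consists of the $N$ cells of row $i_0+m$ between two separators. Let $\omega$ be the word of this form in which the upper track is $*^m\,u^{\rm rev}\,\Box^{N-n}$, the lower track is blank, and the head is on the cell $m+1$ in the state \emph{yes}. Then $\omega=\omega_j(v)$ if and only if $v=(uy)^{\rm rev}\Box^{N-n}$ with $|y|=m$ and $uy\in K$. Hence $\Comp(K)\preceq\Win(K)$.

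Conversely, let $(j,\omega)$ be an instance of $\Win(K)$. Write $j-1=i(N+1)+c$ with $0\le c\le N$. The $j$-th window consists of the columns $c,\dots,N$ of row $i$ and the columns $0,\dots,c$ of row $i+1$, so it meets every column. If $*$ does not occur in $\omega$, then there is at most one candidate for $v$, and it can be read off from $\omega$. We test it using (\ref{eq:recurrence}).

Suppose that $*$ occurs in $\omega$. Then any suitable $v$ lies in $K'$. Moreover, we must have $i\ge i_0$ and $N=\pi(n)$ for some $n$, which is unique; otherwise the answer is negative. By $(\dagger)$, the columns $1,\dots,m_i$ are erased in both rows, and the columns after $m_{i+1}\le m_i+1$ are erased in neither. So the columns in which the window shows only $*$ are $1,\dots,m$, for a number $m$ that is computed from $N$ and $j$.

For $v=(uy)^{\rm rev}\Box^{N-n}\in K'$ with $|y|=m$, description $(\dagger)$ expresses $\omega_j(v)$ in terms of $N$, $j$ and $u$ alone. Every letter of $u$ appears in this expression at a known position. We read the only possible $u$ from $\omega$ and check that the expression gives $\omega$. If it does not, the answer is negative. If it does, the answer is the same as for the instance $(u,m)$ of $\Comp(K)$.
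\end{proof}

We need (\ref{eq:recurrence}) in one more form. Write $\langle\alpha,\beta\rangle$ for the elements of $\Sigma^2$, put $\iota=\langle\diamond,\diamond\rangle$, and let
$$\Delta=\bigl\{\bigl(\langle\alpha,\beta\rangle,\ \gamma,\ \langle\beta,\gamma\rangle,\ f(\alpha,\beta,\gamma)\bigr)\ \big|\ \alpha,\beta,\gamma\in\Sigma\bigr\}.$$
One may think of $(a,b,c,d)\in\Delta$ as an instruction: in the state $a$ remove the letter $b$ from the front of a queue, pass to the state $c$, and append $d$ to the queue.

A \emph{run} of length $j$ on $v=x_1\ldots x_N\in\Sigma_0^N$ is a sequence $\theta_i=(a_i,b_i,c_i,d_i)\in\Delta$, $1\le i\le j$, such that
\begin{equation}\label{eq:run}
a_1=\iota,\qquad a_{i+1}=c_i\ \ (i<j),\qquad b_1\ldots b_j\ \text{is a prefix of}\ x_1\ldots x_Nd_1\ldots d_j.
\end{equation}
Since $N\ge1$, induction on $i$ shows that there is exactly one such run, namely
$$\theta_i=(\langle z_{i-2},z_{i-1}\rangle,\ z_i,\ \langle z_{i-1},z_i\rangle,\ z_{N+i}).$$
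The window $\omega_j(v)$ consists of the two components of $c_j$ followed by the last $N$ letters of $x_1\ldots x_Nd_1\ldots d_j$.

\subsection{The Path Problem in $\Lambda\times\Lambda$}\label{subsec:graph}

Identify the set $\Sigma\sqcup\Sigma^2$ with $J=\{0,1,\dots,s\}$ in such a way that \emph{both $0$ and $s$ belong to $\Sigma_0$}. A \emph{tile} is any quadruple $\theta=(a,b,c,d)$ of integers from the interval $[-s,2s]$. A tile is \emph{legal} if it lies in $\Delta$, and \emph{exceptional} if at least one of its entries lies outside $J$.

Choose a positive integer $\kappa$ such that $\mu=\lambda^\kappa>4s+1$, and put $\tau=t^\kappa$. For $r,y\in J$, $x\in\Sigma_0$ and a tile $\theta=(a,b,c,d)$ define elements of $\Lambda\times\Lambda$ by
\begin{align*}
W(r,y)&=\bigl(\tau^{-3}\,[y\mu+r\mu^2+r\mu^3],\ \ \tau^{-1}[y]\bigr),\\
I(x)&=\bigl(1,\ \ \tau^{-1}[x]\bigr),\\
R(\theta)&=\bigl([-a-d\mu-c\mu^2]\,\tau^3,\ \ [-b]\,\tau\bigr).
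\end{align*}
Informally, the elements $W$ write down two copies of a guessed computation, the elements $I$ write down an input, and the elements $R$ cancel what has been written.

The graph $\CA$ has the following edges, one for each listed pair of vertices and each listed label.
\begin{center}
\begin{tabular}{l|l}
edges & labels\\ \hline
$1\to1$ & $W(r,y)$, \ $r,y\in J$\\
$1\to2$, \ $2\to2$ & $I(x)$, \ $x\in\Sigma_0$\\
$2\to3$ & $R(\theta)$, \ $\theta$ legal with first entry $\iota$\\
$3\to3$ & $R(\theta)$, \ $\theta$ legal\\
$2\to4$, \ $4\to4$, \ $5\to5$, \ $5\to3$ & $R(\theta)$, \ $\theta$ any tile\\
$2\to5$, \ $4\to5$, \ $2\to3$, \ $4\to3$ & $R(\theta)$, \ $\theta$ exceptional
\end{tabular}
\end{center}

Call a non-empty sequence of tiles \emph{exceptional} if it contains an exceptional tile. Call it \emph{honest} if all its tiles are legal and the first entry of the first tile is $\iota$. The table shows that a non-empty sequence of tiles can be read along a path
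\begin{equation}\label{eq:routes}
\begin{array}{l}
\text{from $2$ to $4$ always;}\\
\text{from $2$ to $5$ if and only if it is exceptional;}\\
\text{from $2$ to $3$ if and only if it is exceptional or honest.}
\end{array}
\end{equation}

The sequence of labels of any path in $\CA$ has the form
\begin{equation}\label{eq:record}
W(r_e,y_e)\cdots W(r_1,y_1)\ I(x_N)\cdots I(x_1)\ R(\theta_1)\cdots R(\theta_k)
\end{equation}
with $e,N,k\ge0$. Let $\theta_i=(a_i,b_i,c_i,d_i)$. Using $\tau[\alpha]\tau^{-1}=[\mu\alpha]$, one finds that the value of (\ref{eq:record}) is
\begin{equation}\label{eq:value}
\Bigl(\tau^{-3e}\Bigl[\sum_{i\ge1}(A_i+D_i\mu+C_i\mu^2)\mu^{3i-3}\Bigr]\tau^{3k},\ \ \tau^{-e-N}\Bigl[\sum_{i\ge1}B_i\mu^{i-1}\Bigr]\tau^{k}\Bigr),
\end{equation}
where
\begin{equation}\label{eq:system}
\begin{gathered}
A_i=r_{i-1}-a_i,\qquad C_i=r_i-c_i,\qquad D_i=y_i-d_i,\\
B_i=x_i-b_i\ \ (i\le N),\qquad B_i=y_{i-N}-b_i\ \ (i>N).
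\end{gathered}
\end{equation}
Here any symbol that does not occur in (\ref{eq:record}), such as $r_0$, is replaced by zero. The numbers $A_i,B_i,C_i,D_i$ lie in $[-2s,2s]$.

Suppose that we are given the value $h$ and the length $n=e+N+k$. The $t$-exponents of the two coordinates of $h$ are $3\kappa(k-e)$ and $\kappa(k-e-N)$. Together with $n$, they determine $e$, $N$ and $k$. Lemma \ref{le:digits} then determines the numbers $A_i,B_i,C_i,D_i$, which vanish for $i>n+1$. For arbitrary $h$ and $n$, these data can be computed, or shown not to exist, in polynomial time.

Thus the expressions (\ref{eq:record}) of length $n$ and value $h$ are exactly the solutions of the system (\ref{eq:system}), with known left-hand sides. The unknowns are of two kinds: the \emph{variables} $r_i,y_i\in J$ and $x_i\in\Sigma_0$, and the \emph{entries} $a_i,b_i,c_i,d_i\in[-s,2s]$. A solution is called exceptional, or honest, if its sequence of tiles is.

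Each equation contains at most one variable and at most one entry. Each entry occurs in one equation, and each variable in at most two. So the system splits into independent blocks with at most three unknowns each. In particular, one can decide in polynomial time whether it has a solution, and whether it has an exceptional solution.

Call a variable \emph{hidden} if every equation containing it also contains an entry. Among the variables that occur in (\ref{eq:record}), the hidden ones are
\begin{equation}\label{eq:hidden}
x_i\ \text{ with } i\le k,\qquad y_i\ \text{ with } N+i\le k,\qquad r_i\ \text{ with } i<k.
\end{equation}
Call an entry hidden if it shares an equation with a hidden variable. All other unknowns are \emph{visible}. The system determines their values: a visible variable stands alone in some equation, and a visible entry stands alone or with a visible variable.

We say that the system is \emph{clean} if every equation containing a hidden variable has left-hand side zero. The exceptional tiles were introduced for the sake of the next lemma.

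\begin{lemma}\label{le:unclean}
If the system (\ref{eq:system}) has a solution and is not clean, then it has an exceptional solution.
\end{lemma}

\begin{proof}
Take a solution, and assume that it is not exceptional. Then all its unknowns lie in $J$, so all left-hand sides lie in $[-s,s]$. Choose a hidden variable that occurs in an equation with left-hand side $\delta\ne0$. Change its value to $0$ if $\delta>0$, and to $s$ if $\delta<0$. Both values are allowed, since $0,s\in\Sigma_0$.

Every equation containing this variable also contains an entry, and we change that entry so that the equation holds again. The new entries lie in $[-s,2s]$, and no other equation is affected. In the chosen equation the new entry is $-\delta<0$ or $s-\delta>s$.
\end{proof}

\begin{lemma}\label{le:clean}
Suppose that $N,k\ge1$ and that the system (\ref{eq:system}) has a solution and is clean. Then in polynomial time one can either conclude that there is no honest solution, or produce an instance of $\Win(K)$ which is positive if and only if an honest solution exists.
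\end{lemma}

\begin{proof}
Since the system is solvable and clean, its solutions are obtained by giving the hidden variables arbitrary values from their ranges and making each hidden entry equal to the variable in its equation.

Put $j=\min(e+1,k)$. By (\ref{eq:hidden}), the hidden $r_i$ are $r_1,\dots,r_{j-1}$, and every hidden $y_i$ has $i<j$. Consider the list
\begin{equation}\label{eq:list}
x_1,\dots,x_N,\ y_1,\dots,y_e.
\end{equation}
It has $N+e\ge j$ terms. Its $i$-th term is the variable in the equation for $B_i$, and it is hidden if and only if $i\le k$.

First we dispose of the tiles $\theta_i$ with $j<i\le k$. Their entries $a_i,c_i,d_i$ are visible. In a legal tile, $b$ is the second component of $c$. So at most one value of $b_i$ makes $\theta_i$ legal. If $b_i$ is visible, we check that it has this value. If $b_i$ is hidden, we assign this value to the $i$-th term of (\ref{eq:list}) and check that it lies in the range of that variable. If there is no such value, or if a check fails, then there is no honest solution.

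The variables that remain free are $r_1,\dots,r_{j-1}$ and the first $j$ terms of (\ref{eq:list}). For every choice of their values, the tiles $\theta_i$ with $i>j$ are legal, and
$$a_{i+1}=r_i=c_i\ \ (i<j),\qquad b_i=x_i\ \ (i\le\min(j,N)),\qquad b_i=y_{i-N}=d_{i-N}\ \ (N<i\le j).$$
So the last two conditions in (\ref{eq:run}) hold automatically. Hence the solution is honest if and only if $\theta_1,\dots,\theta_j$ is a run on $x_1\ldots x_N$.

The entries $a_1$ and $c_j$ are visible. The last $N$ letters of the word $x_1\ldots x_Nd_1\ldots d_j$ are the $x_i$ with $i>j$ and the $d_i$ with $N+i>j$. None of them is a free variable or shares an equation with one, so their values are already known. If $a_1\ne\iota$, or $c_j\notin\Sigma^2$, or one of these $N$ letters is not in $\Sigma$, then there is no honest solution. Otherwise let $\omega$ consist of the two components of $c_j$ followed by these $N$ letters. We output $(j,\omega)$.

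An honest solution gives a run on $v=x_1\ldots x_N$, so $\omega=\omega_j(v)$. Conversely, suppose that $\omega=\omega_j(v)$, and let $(z_i)$ be the sequence (\ref{eq:recurrence}) for $v$. Put $r_i=\langle z_{i-1},z_i\rangle$ for $i<j$, and give the first $j$ terms of (\ref{eq:list}) the values $z_1,\dots,z_j$. These values are allowed, because $z_i\in\Sigma_0$ for $1\le i\le N$. Then
$$x_1\ldots x_Nd_1\ldots d_j=z_1\ldots z_{N+j},$$
where the first $j$ letters agree by our choice and the last $N$ by the definition of $\omega$. Also $c_j=\langle z_{j-1},z_j\rangle$. Therefore $\theta_1,\dots,\theta_j$ is the run on $v$, and the solution is honest.
\end{proof}

\begin{algorithm}\label{al:path}{\bf (Reduction of $\Path(\CA)$ to $\Win(K)$)}
\\{\sc Input.} Vertices $p,q$, a number $n\ge1$ in unary, and $h\in\Lambda\times\Lambda$.
\\{\sc Output.} The answer to this instance, or an equivalent instance of $\Win(K)$.
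\\{\sc Computations.}
\begin{itemize}
\item[A.] Compute $e,N,k$ and the system (\ref{eq:system}). If they do not exist, or if the system has no solution, output $False$.
\item[B.] If $k=0$ or $e=N=0$, then no unknown is hidden and the solution is unique. Output $True$ if the sequence (\ref{eq:record}) labels a path from $p$ to $q$, and $False$ otherwise.
\item[C.] Output $False$ unless $N\ge1$, $q\in\{3,4,5\}$, and either $p=1$, or $p=2$ and $e=0$.
\item[D.] If $q=4$, or if there is an exceptional solution, output $True$. Otherwise, if $q=5$, output $False$.
\item[E.] Apply Lemma \ref{le:clean}.
\end{itemize}
\end{algorithm}

\begin{proposition}\label{pr:graph}
$\Path(\CA)\equiv\Win(K)$.
\end{proposition}

\begin{proof}
Algorithm \ref{al:path} runs in polynomial time, and steps A and B are clearly correct. After step B we have $k\ge1$ and $e+N\ge1$. By the table of edges, the conditions in step C are then necessary for a path to exist. When they hold, the letters $W$ and $I$ of any solution can be read from $p$, and they lead to the vertex $2$. So step D is correct by (\ref{eq:routes}). In step E we have $q=3$ and there is no exceptional solution. Hence a path exists if and only if there is an honest solution. The system is clean by Lemma \ref{le:unclean}, so Lemma \ref{le:clean} applies. Thus $\Path(\CA)\preceq\Win(K)$.

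Conversely, let $(j,\omega)$ be an instance of $\Win(K)$, where $\omega=\sigma_{-1}\sigma_0\sigma_1\ldots\sigma_N$. Define $h$ by (\ref{eq:value}) with $e=k=j$ and
$$A_1=-\iota,\qquad A_{j+1}=\langle\sigma_{-1},\sigma_0\rangle,\qquad B_{j+i}=\sigma_i\quad(1\le i\le N),$$
all other coefficients being zero. Formula (\ref{eq:value}) yields a word of length $O(j+N)$ for $h$. Put $n=2j+N$. The system (\ref{eq:system}) for $h$ and $n$ says that $r_i=c_i$ and $y_i=d_i$ for $1\le i\le j$, and that
\begin{equation}\label{eq:target}
\begin{gathered}
a_1=\iota,\qquad a_{i+1}=c_i\ \ (i<j),\qquad c_j=\langle\sigma_{-1},\sigma_0\rangle,\\
x_1\ldots x_Nd_1\ldots d_j=b_1\ldots b_j\,\sigma_1\ldots\sigma_N.
\end{gathered}
\end{equation}
Every entry equals $\iota$ or a variable, so no solution is exceptional. The honest solutions are exactly the runs of length $j$ on the inputs $v$ with $\omega_j(v)=\omega$. By (\ref{eq:routes}), the instance $(j,\omega)$ is positive if and only if some path of length $n$ from $1$ to $3$ has value $h$.
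\end{proof}

This completes the proof of the Main Theorem.

\section{Applications to the classification problem}\label{se:applications}

\subsection{Intermediate complexity}

Let $K_0$ consist of the words $\varphi\#y$, where $\varphi$ encodes a Boolean formula and $y$ is a satisfying assignment. Then $K_0$ is in P and $\Comp(K_0)$ is NP-complete.

\begin{theorem}\label{th:examples}
For each of the following properties there is a finite generating set of $G$ that has it:
\begin{enumerate}
\item GP is solvable in polynomial time;
\item BGLP is {\rm NP}-complete;
\item GP is Turing equivalent to Graph Isomorphism;
\item GP is Turing equivalent to factoring integers.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Main Theorem and the equivalence of GP and BGLP \cite{ER}, it is enough to find suitable languages $K$. For (1) take a finite language, and for (2) take $K_0$.

For (3) and (4) let $K\subseteq\{0,1,\#\}^*$ consist of all words without $\#$, together with certain words $x\#y$ with $x,y\in\{0,1\}^*$. An instance $(u,m)$ in which $u$ contains no $\#$ is then always positive. In any other instance, $u$ determines $x$.

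For (3), let $x$ encode two graphs on $n$ vertices, and let $y$ be the permutation matrix of an isomorphism between them, written row by row. The graphs are isomorphic if and only if the instance $(x\#,n^2)$ is positive. Conversely, a prefix of $y$ prescribes the images of several vertices and restricts the image of one more. Whether it can be completed is decided by at most $n$ isomorphism tests for vertex-colored graphs, and such tests reduce to Graph Isomorphism.

For (4), let $x$ be an integer greater than $1$, and let $y$ encode the non-decreasing list of its prime factors. This language is in P, since primality is in P \cite{AKS}. The word $y$ is unique, so a factoring oracle solves $\Comp(K)$. Conversely, an oracle for $\Comp(K)$ finds first the length of $y$ and then its letters one by one.
\end{proof}

We encode an instance $(u,m)$ of $\Comp(K)$ by the word $u$ followed by $m$ copies of a new letter, so that $\Comp(K)$ becomes a language. For a language $L$ and a set $S\subseteq\MN$ put $L_S=\{w\in L\mid |w|\in S\}$. Then
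\begin{equation}\label{eq:restriction}
\Comp(K_S)=\Comp(K)_S.
\end{equation}
Call $S$ \emph{easy} if one can decide whether $n\in S$ in time polynomial in $n$. If $K$ is in P and $S$ is easy, then $K_S$ is in P. We use Ladner's theorem in the form given by its proof \cite[Theorem 1]{Ladner}.

\medskip\noindent{\bf Theorem} [Ladner] {\it If $L$ is a decidable language not in {\rm P}, then there is an easy set $S$ such that $L_S$ is not in {\rm P} and $L$ is not Turing reducible to $L_S$.}

\begin{theorem}\label{th:intermediate}
If ${\rm P}\ne{\rm NP}$, then $G$ has finite generating sets $X_1,X_2,\dots$ such that the problems $\BGLP(G,X_i)$ are neither in {\rm P} nor {\rm NP}-hard, and form a strictly descending chain under Turing reducibility.
\end{theorem}

\begin{proof}
The problem $\Comp(K_0)$ is not in P. Suppose that $K_i$ is in P and $\Comp(K_i)$ is not. Apply Ladner's theorem to $L=\Comp(K_i)$ and put $K_{i+1}=(K_i)_S$. This language is in P. By (\ref{eq:restriction}), the problem $\Comp(K_{i+1})$ is not in P, it reduces to $\Comp(K_i)$, and there is no Turing reduction in the other direction. Since $\Comp(K_i)$ is in NP, the problem $\Comp(K_{i+1})$ is not NP-hard. Now apply the Main Theorem to $K_1,K_2,\dots$\,.
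\end{proof}

\subsection{Undecidability of the classification}

We specify a finite generating set of $G$ by a list of words in some fixed generators. Let $\mathcal E$ be the set of generating sets with GP in P, and let $\mathcal H$ be the set of those with NP-complete BGLP. If ${\rm P}={\rm NP}$, then every generating set belongs to both.

\begin{theorem}\label{th:undecidable}
If ${\rm P}\ne{\rm NP}$, then neither $\mathcal E$, nor $\mathcal H$, nor their complements are recursively enumerable. Moreover, no decidable set contains $\mathcal E$ and is disjoint from $\mathcal H$.
\end{theorem}

\begin{proof}
The sets $\mathcal E$ and $\mathcal H$ are disjoint. Given a Turing machine $M$, let $S$ be the set of all $n$ such that $M$ halts on the empty input within $n$ steps, and let $S'=\MN\setminus S$. Polynomial time machines for $(K_0)_S$ and $(K_0)_{S'}$, with their time bounds, can be computed from $M$. The Main Theorem turns them effectively into generating sets $X_M$ and $X'_M$.

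If $M$ halts, then $S$ is cofinite and $S'$ is finite, so $X_M\in\mathcal H$ and $X'_M\in\mathcal E$ by (\ref{eq:restriction}). If $M$ does not halt, then $S=\emptyset$ and $S'=\MN$, so $X_M\in\mathcal E$ and $X'_M\in\mathcal H$. Thus an enumeration of any of the four sets would give an enumeration of the non-halting machines. A decidable separating set would solve the halting problem.
\end{proof}

\subsection{Direct products of solvable groups}

For hardness alone the arithmetic of $\Lambda$ is not needed. This gives a converse to the polynomial time algorithm for groups of polynomial growth.

\begin{proposition}\label{pr:free}
If a finitely generated group $H$ contains a free subsemigroup of rank two, then $H\times H\times V$ has a finite generating set with {\rm NP}-hard BGLP.
\end{proposition}

\begin{proof}
Take $\Sigma_0$, $\Delta$ and $J$ as above, for $K=K_0$. Choose elements $g_r\in H$, $r\in J$, which freely generate a free monoid. Let $\CA'$ be the graph with labels in $H\times H$ and the following edges:
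\begin{center}
\begin{tabular}{l|l}
edges & labels\\ \hline
$1\to1$ & $(g_rg_rg_y,\ g_y)$, \ $r,y\in J$\\
$1\to2$ & $(g_\iota,\ 1)$\\
$2\to2$ & $(1,\ g_x)$, \ $x\in\Sigma_0$\\
$2\to3$, \ $3\to3$ & $(g_cg_dg_a,\ g_b)^{-1}$, \ $(a,b,c,d)\in\Delta$
\end{tabular}
\end{center}
To an instance $(j,\sigma_{-1}\sigma_0\ldots\sigma_N)$ of $\Win(K_0)$ we assign $n=2j+N+1$ and
$$h=(g_{\langle\sigma_{-1},\sigma_0\rangle},\ g_{\sigma_N}\cdots g_{\sigma_1}).$$
Consider a path of length $n$ from $1$ to $3$ with $e$ loops at $1$, $N'$ loops at $2$ and $k$ tiles, indexed as in (\ref{eq:record}). It has value $h$ if and only if
\begin{align*}
(g_{r_e}g_{r_e}g_{y_e})\cdots(g_{r_1}g_{r_1}g_{y_1})\,g_\iota&=g_{\langle\sigma_{-1},\sigma_0\rangle}\,(g_{c_k}g_{d_k}g_{a_k})\cdots(g_{c_1}g_{d_1}g_{a_1}),\\
g_{y_e}\cdots g_{y_1}\,g_{x_{N'}}\cdots g_{x_1}&=g_{\sigma_N}\cdots g_{\sigma_1}\,g_{b_k}\cdots g_{b_1}.
\end{align*}
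These are equalities in a free monoid. Comparing lengths gives $e=k$ and $N'=N$, and so $k=j$. Comparing letters then shows that the equalities are equivalent to the conditions $r_i=c_i$, $y_i=d_i$ and (\ref{eq:target}). Hence $\Win(K_0)\preceq\Path(\CA')$. It remains to apply Propositions \ref{pr:window} and \ref{pr:path}.
\end{proof}

\begin{theorem}\label{th:solvable}
Let $H$ be a finitely generated solvable group. If $H$ is virtually nilpotent, then $H\times H\times V$ has GP in {\rm P} for every finite generating set. Otherwise it has a finite generating set with {\rm NP}-hard BGLP.
\end{theorem}

\begin{proof}
In the first case $H\times H\times V$ is virtually nilpotent, and such groups have GP in P for all finite generating sets \cite[Section 4.1]{MRUV}. By Rosenblatt's theorem \cite{Rosenblatt}, a finitely generated solvable group which is not virtually nilpotent contains a free subsemigroup of rank two. So in the second case Proposition \ref{pr:free} applies.
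\end{proof}

\section{Open Problems}

The Main Theorem concerns groups together with their generators. It does not settle the following questions, in which one quantifies over the generating sets.

\begin{problem}
Does every polycyclic group have at least one finite generating set with GP in P?
\end{problem}

\begin{problem}
Assume that ${\rm P}\ne{\rm NP}$. Is there a finitely generated metabelian group whose BGLP is neither in P nor NP-hard for every finite generating set?
\end{problem}

The factor $V$ is essential to our proof, but we do not know whether it is needed for the result.

\begin{problem}
Does the Main Theorem hold for $\Lambda\times\Lambda$? Is the property of having GP in P for all finite generating sets invariant under commensurability?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS} M. Agrawal, N. Kayal and N. Saxena, \emph{PRIMES is in P}, Ann. of Math. 160 (2004), 781--793.

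\bibitem{BB} B. Baker and R. Book, \emph{Reversal-bounded multipushdown machines}, J. Comput. System Sci. 8 (1974), 315--332.

\bibitem{Cook} S. Cook, \emph{The complexity of theorem-proving procedures}, Proc. 3rd ACM Symposium on Theory of Computing (1971), 151--158.

\bibitem{Elder} M. Elder, \emph{A linear-time algorithm to compute geodesics in solvable Baumslag--Solitar groups}, Illinois J. Math. 54 (2010), 109--128.

\bibitem{ER} M. Elder and A. Rechnitzer, \emph{Some geodesic problems in groups}, Groups Complex. Cryptol. 2 (2010), 223--229.

\bibitem{KM} O. Kharlampovich and A. Mohajeri Moghaddam, \emph{Approximation of geodesics in metabelian groups}, Internat. J. Algebra Comput. 22 (2012); arXiv:1106.4035.

\bibitem{Ladner} R. Ladner, \emph{On the structure of polynomial time reducibility}, J. ACM 22 (1975), 155--171.

\bibitem{MRUV} A. Myasnikov, V. Roman'kov, A. Ushakov and A. Vershik, \emph{The word and geodesic problems in free solvable groups}, Trans. Amer. Math. Soc. 362 (2010), 4655--4682; arXiv:0807.1032.

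\bibitem{NS} W. Neumann and M. Shapiro, \emph{Automatic structures, rational growth, and geometrically finite hyperbolic groups}, Invent. Math. 120 (1995), 259--287.

\bibitem{NU} A. Nikolaev and A. Ushakov, \emph{Subset sum problem in polycyclic groups}, J. Symbolic Comput. 84 (2018), 84--94.

\bibitem{Parry} W. Parry, \emph{Growth series of some wreath products}, Trans. Amer. Math. Soc. 331 (1992), 751--759.

\bibitem{Putman} A. Putman, \emph{The rationality of Sol manifolds}, J. Algebra 304 (2006), 190--215.

\bibitem{Rosenblatt} J. Rosenblatt, \emph{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. 193 (1974), 33--53.

\bibitem{Shafrir} D. Shafrir, \emph{Is decidability of the Submonoid Membership Problem closed under finite extensions?}, arXiv:2405.12921.

\end{thebibliography}

\end{document}
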